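# Kollár components computing minimal log discrepancies in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Xie proved that the minimal log discrepancy of an lc pair on a klt surface germ is computed by a Kollár component. We extend this to all dimensions. Suppose an $n$-dimensional germ is formally the product of a klt surface germ and a smooth germ. Then every minimal log discrepancy $\ge n-2$ on it is computed by a Kollár component. On a smooth germ, this component comes from a weighted blow-up with weights $(1,\dots,1,\alpha,\beta)$. The bound $n-2$ is optimal for every $n\ge3$, even on $\mathbb A^n$.

## 1. Introduction

We work over $\mathbb C$. Let $o\in X$ be a klt germ with maximal ideal $\mathfrak m$. For a prime divisor $F$ over $X$, write $F(\cdot)$ for $\operatorname{ord}_F$ and $A_X(F)$ for the log discrepancy. For an effective $\mathbb R$-Cartier divisor or $\mathbb R$-ideal $B$, put $a(F;X,B)=A_X(F)-F(B)$. The infimum over all $F$ centred at $o$ is $\operatorname{mld}_o(X,B)$.

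A divisor $F$ centred at $o$ is a *Kollár component* if it is the exceptional locus of a projective birational morphism $Y\to X$ with $(Y,F)$ plt and $-F$ relatively ample. It is a *potential lc place* if $a(F;X,\Delta)=0$ for some lc pair $(X,\Delta)$. Every Kollár component is a potential lc place.

Liu and Xie ask when the mld is computed by a Kollár component of $X$ [LX, Question 1.1]. The best previous results we know of are these.

* On a smooth surface, the mld of an lc pair is computed by a weighted blow-up (Kawakita [Ka17]; see also Blum [Bl]).
* On any klt surface germ, in any characteristic, the mld of an lc pair is computed by a Kollár component [LX, Theorem 1.2]. Zhuang observed that this fails for a non-terminal canonical threefold [LX, Example 6.1].
* On a threefold germ that is smooth or terminal of type $cA/r$, an mld $\ge1$ is computed by a divisorial contraction (Han–Liu–Luo [HLL]). In the smooth case this is a weighted blow-up by [Ka01]. Ishii [Is] had obtained a weighted blow-up under a generality assumption.
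* On a smooth $n$-fold, an mld $\ge n-1$ is computed by the ordinary blow-up (see [IR]).

Let $E$ be a divisor over a klt surface germ $S$, centred at the closed point. Let $E^{(d)}$ be the divisor over $S\times\mathbb A^d$ defined by
$$E^{(d)}\Big(\sum_I h_It^I\Big)=\min_I\big(E(h_I)+|I|\big),\qquad h_I\in\mathcal O_S .$$
Its log discrepancy is $A_S(E)+d$.

**Theorem A.** *Let $o\in X$ be a klt germ of dimension $n\ge2$ that is formally isomorphic to $S\times\mathbb A^{n-2}$, where $S$ is any klt surface germ. If $\operatorname{mld}_o(X,B)\ge n-2$, then this mld is computed by a Kollár component of $o\in X$.*

*More precisely, for a suitable choice of the formal isomorphism, it is computed by $E^{(n-2)}$ for a Kollár component $E$ of $S$. If $X$ is smooth, it is computed by a weighted blow-up with weights $(1,\dots,1,\alpha,\beta)$, where $\gcd(\alpha,\beta)=1$.*

The case $n=2$ is the theorem of Liu and Xie. To our knowledge, Theorem A is new for smooth germs when $n\ge4$, and for arbitrary singular $S$ when $n\ge3$. The next result shows that the numerical bound is optimal and that the product hypothesis cannot be dropped.

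**Theorem B.**

1. *Let $n\ge3$, let $\frac12<b<\frac{29}{56}$, and let $B=b\cdot\{(x^2+y^3)^2+z^7=0\}$ on $\mathbb A^n$. Then $\operatorname{mld}_0(\mathbb A^n,B)=n+5-14b$, which tends to $n-2$ as $b\to\frac12$. Exactly one divisor computes it, and that divisor is not a potential lc place.*
2. *On the terminal threefold $\{x^2+y^3+z^5+t^7=0\}$ with $B=0$, exactly one divisor computes the mld, which is $2$. That divisor is not a potential lc place.*

In particular, the surface theorems of Kawakita, Blum and Liu–Xie fail on smooth threefolds when the mld is below $1$.

**Corollary C.** *Fix $n\ge3$ and a DCC set of exponents. The minimal log discrepancies in $[n-2,n]$ of $\mathbb R$-ideals with these exponents, at closed points of smooth $n$-folds, satisfy the ACC.*

We prove the smooth case by induction on $n$. For singular $S$ we pass to the minimal resolution, as in [LX]. The intersection estimates of [LX] do not apply in higher dimension, because the boundary may contain the exceptional curves. We replace them by a vanishing argument and by Lemma 4.1.

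## 2. Preliminaries

Besides standard results from [KM] and [BCHM], we use the following three.

* **Kawakita** [Ka01]. A divisorial contraction from a $\mathbb Q$-factorial terminal threefold that contracts a divisor to a smooth point is a weighted blow-up with weights $(1,\alpha,\beta)$, where $\gcd(\alpha,\beta)=1$.
* **Kawamata** [Km]. Let $P\in V$ be a terminal threefold quotient singularity of index $r\ge2$. Let $G$ be the divisor of its Kawamata blow-up, so that $A_V(G)=1+1/r$. If $D\ge0$ and $a(G;V,D)>1$, then $\operatorname{mld}_P(V,D)>1$.
* **Liu–Xie** [LX, Theorem 1.5]. If $S$ is of type $D$ or $E$ and $(S,\Gamma)$ is klt, then the fork of the minimal resolution computes $\operatorname{mld}(S,\Gamma)$.

Call an $\mathbb R$-ideal *primary* if all its factors are $\mathfrak m$-primary; the trivial ideal is allowed. Regard $B$ as an $\mathbb R$-ideal $\prod\mathfrak a_j^{r_j}$. Replacing each $\mathfrak a_j$ by $\mathfrak a_j+\mathfrak m^l$ with $l\gg0$ preserves the mld, and a divisor computing the new mld computes the old one. Primary ideals, divisors centred at $o$, their log discrepancies, and Kollár components depend only on the completion (cf. [Ka21, §2]). So in Theorem A we may assume that $X=S\times\mathbb A^{n-2}$ and that $B$ is a primary $\mathbb R$-ideal $\mathfrak a$. By [LX] and [Ka17], we may also assume $n\ge3$.

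We use two elementary facts.

**(F1)** If $x_1,\dots,x_n$ are formal coordinates at a smooth point, then $A(F)\ge\sum F(x_i)$, with equality exactly when $F$ is monomial in the $x_i$. So a monomial divisor with weights $w_i$ is monomial, with the same weights, in any coordinates satisfying $F(x_i')\ge w_i$.

**(F2)** If $(X,\mathfrak a)$ is klt, then every divisor computing $\operatorname{mld}_o(X,\mathfrak a)$ appears on every log resolution of $\mathfrak a\mathfrak m$. Hence there are finitely many such divisors. They are unchanged if $\mathfrak a$ is replaced by a general divisor representing it with coefficients $<1$.

**Lemma 2.1.** *Let $\mathfrak b$ be a nontrivial primary $\mathbb R$-ideal and $k\ge0$ an integer. Suppose $\operatorname{mld}_o(X,\mathfrak b\mathfrak m^k)=a$ is a positive integer. Then there is a primary $\mathbb Q$-ideal $\mathfrak b'$ such that $\operatorname{mld}_o(X,\mathfrak b'\mathfrak m^k)=a$ is computed by a unique divisor, and this divisor also computes the original mld.*

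*Proof.* Let $\mathcal C$ be the finite set of divisors computing the original mld. Choose $F\in\mathcal C$ such that $F/F(\mathfrak b)$ is maximal among the valuations $G/G(\mathfrak b)$, $G\in\mathcal C$, for the pointwise order on $\mathcal O_{X,o}$. For sufficiently divisible $N$, the ideal $\mathfrak c=\{h:F(h)\ge N\}$ satisfies $F(\mathfrak c)=N$, and $G(\mathfrak c)/G(\mathfrak b)<N/F(\mathfrak b)$ for all other $G\in\mathcal C$.

Replace $\mathfrak b$ by $\mathfrak b^{1-\varepsilon}\mathfrak c^{\varepsilon F(\mathfrak b)/N}$. This fixes the log discrepancy of $F$ and raises that of the other members of $\mathcal C$. For small $\varepsilon>0$, a common log resolution shows that only $F$ computes the mld. Finally, perturb the exponents to rational ones, keeping the log discrepancy of $F$ equal to $a$. ∎

**Lemma 2.2.** *Suppose that $S$ is toric and $E$ is a toric divisor, or that $S$ is of type $D$ or $E$ and $E$ is the fork. Then $E^{(d)}$ is a Kollár component for every $d\ge0$.*

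*Proof.* Write $S=\mathbb A^2/G$ with $G$ acting freely in codimension one. In the first case $E$ is induced by a monomial valuation on $\mathbb A^2$. In the second it is induced by the order at the origin. In both cases $E^{(d)}$ is the restriction of a $G$-invariant monomial valuation on $\mathbb A^{2+d}$. The corresponding weighted blow-up is a $G$-equivariant plt blow-up, and its quotient is a plt blow-up by [KM, Proposition 5.20]. ∎

## 3. Smooth germs

Call a divisor over a smooth point *standard* if it is monomial with weights $(1,\dots,1,\alpha,\beta)$, where $\gcd(\alpha,\beta)=1$.

**Proposition 3.1.** *Let $X$ be smooth of dimension $n\ge3$ and let $\mathfrak b$ be primary. If $\operatorname{mld}_o(X,\mathfrak b\mathfrak m^{n-3})=1$, then a standard divisor computes this mld.*

*Proof.* By Lemma 2.1, we may assume that the exponents are rational and that a unique divisor $F$ computes the mld. By [BCHM, Corollary 1.4.3] there is a morphism $\pi:Y\to X$ with exceptional locus $F$, with $Y$ $\mathbb Q$-factorial and klt, and with $-F$ ample. If $n=3$, uniqueness of $F$ makes $Y$ terminal, and Kawakita's theorem applies. Now let $n\ge4$ and argue by induction.

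*Restriction to a hyperplane.* Let $H$ be a general hyperplane through $o$. Let $B$ be a general $\mathbb Q$-divisor with small coefficients representing $\mathfrak b\mathfrak m^{n-4}$. Take a log resolution $W$ of $\mathfrak b\mathfrak m$ that is an isomorphism away from $o$. Subscripts denote strict transforms.

Adjunction on $W$ shows that $(X,H+B)$ is plt and that $\operatorname{mld}_o(H,B|_H)\ge1$. It also shows that the divisors over $o\in H$ with log discrepancy $1$ are exactly the components $u$ of $F_W\cap H_W$. Each of them satisfies
$$u(\mathfrak m)=F(\mathfrak m),\qquad A_H(u)=A_X(F)-F(\mathfrak m).\tag{3.1}$$

The crepant pair $(Y,H_Y+B_Y)$ is plt, so $H_Y$ is normal. Since $H_Y$ is $\pi$-ample, it meets $F$. Every component of $F\cap H_Y$ has nonnegative coefficient in the different, so it has log discrepancy at most $1$ for $(H,B|_H)$. It is therefore one of the divisors $u$, and its coefficient is $0$. In particular, $Y$ is smooth at its generic point.

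Thus $\operatorname{mld}_o(H,B|_H)=1$. By induction, some component $u$ is standard. By (3.1), $F(\mathfrak m)=1$.

*There is only one component.* Suppose $n\ge5$. Then at least two weights of $u$ equal $1$, so the morphism $W\to\mathbb P^{n-1}$ defined by $\mathfrak m$ is nonconstant on $u$. As $H$ is general, the image of $F_W$ has dimension at least $2$. By Bertini's theorem, $F_W\cap H_W$ is irreducible.

Suppose $n=4$, and let $u'\ne u$ be another component. Let $V\to H$ be the weighted blow-up extracting $u$. The threefold $V$ has terminal quotient singularities. By (3.1),
$$A_H(u)=A_H(u')=A_V(u')+(A_H(u)-1)\operatorname{ord}_{u'}(u).$$
Since $A_V(u')>1$, we get $\operatorname{ord}_{u'}(u)<1$. So $u'$ is centred at a singular point of $V$, say of index $r$. By Kawamata's result, the Kawamata divisor $u''$ at this point has log discrepancy at most $1$ for $(H,B|_H)$. Hence $u''$ is also a component. But $A_H(u)\ge3$ gives
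$$A_H(u'')\le1+\tfrac1r+(A_H(u)-1)\tfrac{r-1}r<A_H(u),$$
contradicting (3.1).

*Lifting coordinates* (compare [An]). We now have $F|_{H_Y}=u$; the multiplicity is $1$ because $F_W$ and $H_W$ meet transversally. For $k\ge1$ there is an exact sequence
$$0\to\mathcal O_Y(-kF-H_Y)\to\mathcal O_Y(-kF)\to\mathcal O_{H_Y}(-ku)\to0.$$
Indeed, the first two sheaves are Cohen–Macaulay [KM, Corollary 5.25]. So the cokernel is $S_2$ on $H_Y$, and it agrees with the third sheaf in codimension one.

Since $H_Y\sim-F$, the first sheaf is isomorphic to $\mathcal O_Y(-(k-1)F)$. Its $R^1\pi_*$ vanishes by Kawamata–Viehweg vanishing. So coordinates on $H$ in which $u$ is monomial lift to functions $x_2,\dots,x_n$ with $F(x_i)\ge u(x_i|_H)$. Let $x_1$ define $H$. Then
$$\sum F(x_i)\ge1+A_H(u)=A_X(F).$$
By (F1), $F$ is standard. ∎

*Proof of Theorem A for smooth $X$.* Let $a=\operatorname{mld}_o(X,\mathfrak a)\ge n-2$. We first show that $\operatorname{mld}_o(X,\mathfrak a\mathfrak m^{n-3})\ge1$. Otherwise $\operatorname{mld}_o(X,\mathfrak a^\tau\mathfrak m^{n-3})=1$ for some $0<\tau<1$. A standard divisor $F$ computing this mld has $F(\mathfrak m)=1$. Then $a(F;X,\mathfrak a)<a(F;X,\mathfrak a^\tau)=n-2$, a contradiction.

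So there is $s\ge n-3$ with $\operatorname{mld}_o(X,\mathfrak a\mathfrak m^s)=1$. By Proposition 3.1, a standard divisor $F$ computes it. For every $G$ centred at $o$,
$$a(G;X,\mathfrak a)\ge1+sG(\mathfrak m)\ge1+s=a(F;X,\mathfrak a).\tag{3.2}$$
Thus $F$ computes $\operatorname{mld}_o(X,\mathfrak a)$, and $s=a-1$. ∎

*Proof of Corollary C.* Inequality (3.2) also holds for non-primary $\mathfrak a$, by truncating at a high enough level for each $G$. Let $\Pi$ be a general three-dimensional linear section, in coordinates in which $F$ is monomial. Adjunction and (3.2) give $\operatorname{mld}_o(\Pi,\mathfrak a|_\Pi)\ge a-(n-3)$. The $(1,\alpha,\beta)$-blow-up of $\Pi$ gives the reverse inequality. Now apply the ACC for mlds on smooth threefolds [Ka23, Theorem 1.1]. ∎

## 4. A lemma on power series

Fix $e\ge2$ and a positive multiple $M$ of $e$. Let
$$R_e=\mathbb C[[t,y,yx,\dots,yx^e]]\subset\mathbb C[[t,x,y]],\qquad 0\ne f\in y^{M(1-2/e)}R_e .$$
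Call $(l,j,k)$ an *exponent* of $f$ in the coordinates $(t,x,y)$ if $t^{Ml}x^{Mj}y^{Mk}$ occurs in $f$. We use the same term in other coordinates. Every exponent in $(t,x,y)$ satisfies $j\le2+e(k-1)$. Hence
$$k\ge\min\{1,j/2\}.\tag{4.1}$$

**Lemma 4.1.** *Let $p,q$ be positive integers. Let $\varphi(x,t)$ be a polynomial whose monomials $x^mt^s$ all satisfy $0<mp+s<q$, and in which the monomial $x$ does not occur. Put $g=y+\varphi$. For real $a,b>0$, let $w_{a,b}$ be the monomial valuation with weights $(1,a,b)$ in $(t,x,g)$, and put*
$$\psi(a,b)=a+b-w_{a,b}(f)/M .$$
*Assume that:*

1. *$\psi(p,q)=0$, and $\psi>0$ at every other point of $\mathbb Z_{>0}^2$;*
2. *the order $N$ of $f$ along the ideal $(t,y)$ is less than $M$.*

*Then $\varphi=0$.*

*Proof.* Suppose $\varphi\ne0$, and write $F=w_{p,q}$. The function $\psi$ is the maximum of the affine functions
$$L(a,b)=(1-j)a+(1-k)b-l$$
over the exponents $(l,j,k)$ of $f$ in $(t,x,g)$. Each of these satisfies $L(0,0)\le0$ and $L(p,q)\le0$. So assumption 1 forces $\gcd(p,q)=1$. With $\Delta(a,b)=pb-qa$, we have the identities
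$$pL(a,b)=(1-k)\Delta-l(p-a)+aL(p,q),\tag{4.2}$$
$$qL(a,b)=-(1-j)\Delta-l(q-b)+bL(p,q).\tag{4.3}$$
In Cases 1 and 2 we test $\psi$ at a Farey neighbour of $(p,q)$. Geometrically, this is a Kawamata divisor over the $(1,p,q)$-blow-up.

**Case 1: $p\ge2$ and $t\mid\varphi$.** Put $\Phi(a)=\min(ma+s)$, taken over the monomials of $\varphi$. Then $\Phi(0)\ge1$ and $\Phi(p)<q$.

We first find a real number $a\in(0,p)$ and a monomial $x^mt^s$ of $\varphi$ with $b:=\Phi(a)=ma+s$ such that, for $\ell=q-mp-s\ge1$,
$$\psi(a,b)>0\quad\text{and}\quad0<\Delta(a,b)\le\ell(a+b).\tag{4.4}$$

Choose positive integers $a_1<p$ and $b_1$ with $\Delta(a_1,b_1)=1$. Choose an exponent with $L(a_1,b_1)>0$. By (4.2),
$$1-k>l(p-a_1)-a_1L(p,q).$$
Applying (4.2) again, we get $L(a,b)>0$ whenever $0\le a\le p$ and
$$\Delta(a,b)\ge\eta(a):=\max\Big\{\frac{p-a}{p-a_1},\ \frac a{a_1}\Big\}.$$

Suppose $\Phi(0)(p-a_1)\ge2$. Then $\Delta(a,\Phi(a))-\eta(a)$ is positive at $0$ and negative at $p$. Let $a$ be a zero of it, and take any monomial attaining $\Phi(a)$. If $\Delta=a/a_1$, then $\Delta\le a\ell$. Otherwise $\Delta=(p-a)/(p-a_1)$, and
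$$a\ell=s(p-a)-\Delta=\big(s(p-a_1)-1\big)\Delta\ge\Delta .$$
In both cases (4.4) holds.

Suppose instead that $\Phi(0)=p-a_1=1$. Then $q\equiv1\pmod p$ and $L(0,1)>0$. Take $a>0$ small. The monomial attaining $\Phi(a)$ has $s=1$, so $\ell$ is a positive multiple of $p$. Also $0<\Delta<p$ and $b\ge1$. So (4.4) holds again.

Now let $u=w_{a,b}$. Since $b=\Phi(a)$, the valuation $u$ is also monomial in $(t,x,y)$, with the same weights. In $\mathbb C[t,x,g]$, put $\bar y=\operatorname{in}_uy=g-\operatorname{in}_u\varphi$ and write
$$\operatorname{in}_uf=x^{M\kappa}\,\bar y^{MK}\,h,\qquad x\nmid h,\quad\bar y\nmid h.$$
By (4.1), $K\ge\min\{1,\kappa/2\}$.

We have $F(\bar y)\le q-\ell$. Since $h$ contains a monomial in $t$ and $g$ only, and $b<q$, we also have $F(h)\le(q/b)u(h)$. Using $F(f)\le F(\operatorname{in}_uf)$ and $u(f)<M(a+b)$, we obtain
$$p+q<\kappa p+K(q-\ell)+\frac qb\,(a+b-\kappa a-Kb).$$
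This simplifies to
$$K\ell b<(\kappa-1)\Delta .$$
So $\kappa>1$. From $\kappa a+Kb<a+b$ we get $K<1$, and hence $K\ge\kappa/2$. The same inequality then gives
$$(\kappa-1)(a+b)<(\kappa-K)b\le Kb .$$
Therefore $\Delta>\ell(a+b)$, contradicting (4.4).

**Case 2: $p\ge2$ and $t\nmid\varphi$.** Let $m=\operatorname{ord}\varphi(x,0)$, so that $m\ge2$ and $mp<q$. Put $z=g-\varphi(x,0)$. Then $(t,y)=(t,z)$. Write $f=\sum t^if_i(x,g)$. Then $z^{N-i}$ divides $f_i$ for $i\le N$.

By (4.1) and $N<M$, the class of $f$ in the free $\mathbb C[[x]]$-module $(t,y)^N/(t,y)^{N+1}$ is not divisible by $x^{2N+1}$. So for some $i\le N$, the series $f_i/z^{N-i}$ has order at most $2N$ on $\{z=0\}$. It therefore contains a monomial $x^jg^k$ with $j+mk\le2N$. The $F$-weight of this monomial is at most $2Nq/m\le qN$. Since $F(t)\le q$ and $F(z)\le q$, we get $M(p+q)=F(f)\le2qN$. Thus $2N>M$.

Now choose positive integers $a_2$ and $b_2<q$ with $\Delta(a_2,b_2)=-1$, and let $u=w_{a_2,b_2}$. Since $2\le p<q$, we have $q-b_2\ge2$. By (4.3) and assumption 1, every exponent of $\operatorname{in}_uf$ satisfies $j+2l<1$.

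On the other hand, $q(b_2-ma_2)=b_2(q-mp)-m>-q$, so $b_2\ge ma_2$. Hence $\operatorname{in}_uz$ has degree $m\ge2$ in $x$. Since $z^{N-i}\mid f_i$, some exponent of $\operatorname{in}_uf$ satisfies $j+2l\ge2N/M>1$. This is a contradiction.

**Case 3: $p=1$.** Write $w_b=w_{1,b}$. For integers $1\le b\le q$,
$$w_b(f)\ge(b/q)F(f)>Mb.\tag{4.5}$$
If $b<q$, every exponent of $\operatorname{in}_{w_b}f$ satisfies $l+j+kb<b+1$ and $l+j+kq\ge q+1$. Subtracting gives $k>1$. So
$$g^{M+1}\mid\operatorname{in}_{w_b}f\qquad(1\le b<q).\tag{4.6}$$

Let $s<q$ be the order of $\varphi$, and let $\varphi_s$ be its lowest homogeneous part. The valuation $w_s$ is also monomial in $(t,x,y)$, and $(y+\varphi_s)^{M+1}$ divides $\operatorname{in}_{w_s}f$.

Suppose $\varphi_s$ involves $x$. Then $s\ge2$, and the part of $\operatorname{in}_{w_s}f$ of lowest degree in $y$ has degree $>M$ in $x$. By (4.1), $y$ divides $\operatorname{in}_{w_s}f$ more than $M/2$ times. So $w_s(f)/M>3s/2\ge s+1$, contradicting assumption 1. Hence $\varphi_s$ is a multiple of $t^s$.

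Put $g_1=y+\varphi(0,t)$. For $b>s$, let $w_b'$ be monomial with weights $(1,1,b)$ in $(t,x,g_1)$. Write $f=\sum x^jf_j(t,y)$. Then $w_b'(y)=s$ and $w_b'(f)=\min_j(j+w_b'(f_j))$. We claim that
$$w_b'(f)<M(s+2)\qquad\text{for }b=s+1,\ s+2.\tag{4.7}$$
Choose $j$ such that $f_j$ has order $N$, and let $y^k$ be the exact power of $y$ dividing $f_j$. Then $j\le2k$ by (4.1). So
$$w_b'(f)\le j+sk+b(N-k)\le(s+2)N,$$
which proves (4.7).

Since $g-g_1\in(t,x)^{s+1}$, we have $w_{s+1}=w_{s+1}'$. As $F(f)=M(q+1)$, inequality (4.7) excludes $q=s+1$. So $q\ge s+2$.

Let $\chi$ be the degree $s+1$ part of $g-g_1$. It is divisible by $x$. By (4.6), $(g_1+\chi)^{M+1}$ divides $\operatorname{in}_{w_{s+1}}f$. If $\chi$ had degree at least $2$ in $x$, some term $x^jf_j$ with $j>2M$ would attain $w_{s+1}'(f)$. By (4.1) we would have $y^M\mid f_j$, contradicting (4.7). So $\chi$ is a scalar multiple of $xt^s$.

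We can therefore choose $c\in\mathbb C$ with $(1+cx)^e\varphi\equiv\varphi(0,t)$ modulo $(t,x)^{s+2}$. Put
$$x'=x/(1+cx),\qquad y'=y(1+cx)^e .$$
The ring $R_e$ has the same description in $(t,x',y')$. So the proof of (4.7) applies in these coordinates to a unit multiple of $f$. By the choice of $c$, the valuation $w_{s+2}$ is monomial with weights $(1,1,s+2)$ in $(t,x',y'+\varphi(0,t))$. Hence $w_{s+2}(f)<M(s+2)$, contradicting (4.5). ∎

## 5. Singular germs

Let $X=S\times\mathbb A^d$, with $S$ singular and $d=n-2\ge1$. Choose $s\ge0$ with $\operatorname{mld}_o(X,\mathfrak a\mathfrak m^s)=d$. The ideal $\mathfrak a\mathfrak m^s$ is nontrivial because $\operatorname{mld}_o(X)>d$. Every divisor of the form $E^{(d)}$ has order $1$ on $\mathfrak m$. So, as in (3.2), if such a divisor computes this mld, then it also computes $\operatorname{mld}_o(X,\mathfrak a)$.

By Lemma 2.1 and (F2), we may therefore assume the following.

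> $B$ is an effective $\mathbb Q$-divisor, $\operatorname{mld}_o(X,B)=d$, and a unique divisor $F$ computes this mld.

We will show that $F=E^{(d)}$ with $E$ as in Lemma 2.2.

Let $S'\to S$ be the minimal resolution, let $X'=S'\times\mathbb A^d$, and let $(X',B')$ be the crepant pull-back of $(X,B)$. Then $B'\ge0$. We identify each exceptional curve $C\subset S'$ with $C\times\{0\}\subset X'$, and write $I_C$ for its ideal in $X'$.

Suppose first that the centre of $F$ on $X'$ is such a curve $C$. Put $\mu=\operatorname{mult}_CB'$. Since $a(C^{(d)};X,B)=d+1-\mu$, we have $\mu\le1$. At the generic point of $C$, cut by $d$ general elements of $I_C$. Inversion of adjunction shows that $(X',B',I_C^{d+1-\mu})$ is lc there. So $a(F;X,B)\ge d+1-\mu$, and uniqueness gives $F=C^{(d)}$. In this case go to Step 4.

Otherwise the centre is a closed point $P$. By the smooth case of Theorem A and uniqueness, $F$ is standard at $P$. Let its weights be $(1,\dots,1,\alpha,\beta)$ with $\alpha\le\beta$.

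### Step 1. Compatibility with one exceptional curve

*Claim. Let $C\ni P$ be an exceptional curve with local equation $y$ on $S'$. Then $F$ is monomial in some formal coordinates $(t_1,\dots,t_d,x,y)$, and $F(t_i)=1$ for all $i$.*

Let $C^2=-e$. Contracting only $C$ in $S'$ gives a surface $S_e$ with a point of type $\frac1e(1,1)$. Let $\rho:X'\to X_e=S_e\times\mathbb A^d$ be the induced morphism. In suitable formal coordinates at $P$, the completed local ring of $X_e$ is $\mathbb C[[t,y,yx,\dots,yx^e]]$, where $t=(t_1,\dots,t_d)$.

The pair $(X',B')$ is the crepant pull-back of an effective pair on $X_e$. So near $P$ we have $B'=\frac1M\operatorname{div}f$, where $f$ is $y^{M(1-2/e)}$ times an element of this ring. This description is preserved by the substitutions $t_i\mapsto t_i+c_iy$ and $x\mapsto x-\chi(t,y)$ with $\chi(0)=0$. Since $F\ne C^{(d)}$, we have $\mu=\operatorname{mult}_CB'<1$.

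Let $\mathfrak q=\{h\in\mathcal O_{X',P}:F(h)\ge2\}$. We first show that *the images of $t_1,\dots,t_d,y$ in $\mathfrak m_P/\mathfrak q$ span a space of dimension at least $d$.*

Suppose not. Then $\mathfrak q/\mathfrak m_P^2$ is two-dimensional and $\mathfrak q\subset I_C+\mathfrak m_P^2$. Let $\mathfrak n$ be the maximal ideal of the point $\rho(C)$, so that $\mathfrak n\mathcal O_{X'}=I_C$. Choose $z_1,z_2\in\mathfrak n$ whose linear parts at $P$ span $\mathfrak q/\mathfrak m_P^2$. Put $\mathfrak c=(z_1,z_2)\,\mathfrak n^{d-1}$, and let $J$ be the multiplier ideal of $(X',B',\mathfrak c)$. Since $F(\mathfrak c)\ge d+1$ and $a(F;X',B')=d$, we have $J_P\subset\mathfrak q$.

At the generic point of $C$, a general linear combination of $z_1,z_2$ and $d-1$ general elements of $\mathfrak n$ cut out a regular curve with general tangent direction. Its intersection number with $B'$ is $\mu$. By inversion of adjunction, $(X',B'/\mu',\mathfrak c)$ is lc there for $\mu<\mu'<1$. The pair $(X',\mathfrak c)$ is klt there by (F1). Taking a convex combination shows that $J$ is trivial at the generic point of $C$.

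So the zero scheme of $J$ is finite over $X_e$ near $\rho(C)$. Relative Nadel vanishing gives $R^1\rho_*J=0$. Hence $\mathcal O_{X_e}$ surjects onto $\rho_*(\mathcal O_{X'}/J)$, and therefore onto $\mathcal O_{X',P}/(I_C+\mathfrak m_P^2)$. This is impossible, because functions on $X_e$ are constant on $C$. This proves the assertion about the span.

Replace $t_i$ by $t_i+c_iy$ with $c_i$ general. The $t_i$ are now independent in $\mathfrak m_P/\mathfrak q$. So $F$ is monomial in coordinates $(t,x,g)$ with weights $(1,\dots,1,p,q)$, where $\{p,q\}=\{\alpha,\beta\}$. We name the last two coordinates so that $x|_C$ is a uniformizer, and so that $p\ge q$ if $g|_C$ is a uniformizer too.

By the implicit function theorem and (F1), we may take $x$ to arise from the old coordinate by a substitution of the above kind. Likewise we may take $g=y+\varphi(x,t)$. By (F1) we may delete all monomials of weight $\ge q$ from $\varphi$. The monomial $x$ does not remain in $\varphi$, since otherwise $g|_C$ would be a uniformizer and $p<q$.

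For positive integers $a,b$, the monomial divisor with weights $(1,\dots,1,a,b)$ in $(t,x,g)$ has log discrepancy $\ge d$ for $(X',B')$. Equality holds only for $(a,b)=(p,q)$.

Restrict to a very general line through the origin in $t$-space. This preserves the orders of $f$ along all these valuations and along $(t,y)$. It also keeps $\varphi$ nonzero if $\varphi\ne0$. So Lemma 4.1 applies and gives $\varphi=0$.

Thus $F$ is monomial in $(t,x,y)$. By (F1) we may return to the original $t_i$, which proves the Claim. Inequality (4.1) holds in the resulting coordinates.

### Step 2. The point $P$ lies on two exceptional curves

Let $y$ and $x_0$ be their local equations on $S'$. By Step 1, $F(y)$ and $F(x_0)$ lie in $\{\alpha,\beta\}$. If their sum is at least $\alpha+\beta$, then $F$ is monomial in $(t,x_0,y)$ by (F1). Then $F=E^{(d)}$, where $E$ is monomial in $(x_0,y)$.

It remains to exclude $F(y)=F(x_0)=\alpha<\beta$. In that case Step 1 gives monomial coordinates $(t,x,y)$ and $(t,x_0,y')$ with $F(x)=F(y')=\beta$. The linear parts of $x$ and $y'$ are proportional. So the linear parts of $x$, $y$, $x_0$ are pairwise non-proportional.

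The ordinary blow-up of $P$ does not give $F$, so $\operatorname{mult}_PB'<2$. Consider an exponent $(l,j,k)$ of the tangent cone of $B'$ in $(t,x,y)$, where $l$ is the total degree in $t$. It satisfies
$$l+j+k<2,\qquad l+\beta j+\alpha k\ge\alpha+\beta .$$
Hence $j>1$, and then $k>\frac12$ by (4.1).

So the tangent cone contains $\{x=0\}$ with coefficient $>1$ and $\{y=0\}$ with coefficient $>\frac12$. By symmetry it contains $\{x_0=0\}$ with coefficient $>\frac12$. This contradicts $\operatorname{mult}_PB'<2$.

### Step 3. The point $P$ lies on only one exceptional curve $C$

Take coordinates $(t,x,y)$ as in Step 1, with weights $(1,\dots,1,p,q)$. Let $w$ be the monomial divisor centred at $C$ with $w(t_i)=1$ and $w(y)=q$. Since $w\ne F$, we have $w(B')<q$. Each exponent of the $w$-initial form of $B'$ satisfies $l+qk<q$ and $l+pj+qk\ge p+q$. Thus $k<1$ and $j>1$.

Write $B=\frac1M\operatorname{div}h$ with $h=\sum h_It^I$ and $h_I\in\mathcal O_S$. Choose a term attaining $w(h)$, and put $\Gamma=\frac1M\operatorname{div}h_I$. The inequality $k<1$ says that $a(C;S,\Gamma)>0$. The inequality $j>1$ says that the strict transform of $\Gamma$ meets $C$ at $P$ with multiplicity $>1$.

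Let $Z\to S$ extract only $C$. Then
$$(K_Z+C+\Gamma_Z)\cdot C=a(C;S,\Gamma)\,C^2<0,$$
so $\deg\operatorname{Diff}_C(0)<1$. Each singular point of $Z$ on $C$ contributes at least $\frac12$ to this degree, and each non-plt point of $(Z,C)$ contributes at least $1$. So $(Z,C)$ is plt and has at most one singular point. By [KM, Theorem 4.15], the exceptional curves of $S'$ form a chain with $C$ at one end.

So $S$ is formally $\frac1r(1,k)$ with $1\le k<r$. We can choose orbifold coordinates $U,V$ such that $P$ lies in the chart of $S'$ with coordinates $y=U^r$ and $x_0=V/U^k$. Up to a unit, $x=x_0-\chi(t,y)$ for a power series $\chi$.

The substitution $V\mapsto V-U^k\chi(t,U^r)$ is equivariant. It therefore gives a new formal product structure on $X$. In this structure $F=E^{(d)}$ with $E$ toric.

### Step 4. Conclusion

If $S$ is a cyclic quotient singularity, every case above gives $F=E^{(d)}$ with $E$ toric. Lemma 2.2 then finishes the proof.

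If $S$ is of type $D$ or $E$, Step 3 cannot occur, so again $F=E^{(d)}$ for some $E$. Let $E_0$ be the fork, and suppose $E\ne E_0$. Write $B=\frac1M\operatorname{div}\sum h_It^I$. Choose a term attaining the order along $E_0^{(d)}$, and put $\Gamma=\frac1M\operatorname{div}h_I$. Uniqueness of $F$ gives $a(E_0^{(d)};X,B)>d$, that is,
$$a(E_0;S,\Gamma)>|I|/M\ge0 .$$

We claim that $(S,\Gamma)$ is klt. Otherwise its lc threshold $\tau$ is at most $1$. The pair $(S,\tau\Gamma)$ then has mld $0$, because a plt surface germ that is not klt is a cyclic quotient. By the Liu–Xie result and continuity, $a(E_0;S,\tau\Gamma)=0$. This contradicts the displayed inequality.

The same result now gives $a(E;S,\Gamma)\ge a(E_0;S,\Gamma)>|I|/M$. Hence
$$a(F;X,B)\ge d+a(E;S,\Gamma)-|I|/M>d,$$
a contradiction. So $E=E_0$, and Lemma 2.2 completes the proof of Theorem A. ∎

## 6. Sharpness

We use the following criterion.

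> $(*)$ Suppose $G'\ge\lambda G$ on $\mathcal O_{X,o}$ and $A_X(G')<\lambda A_X(G)$. Then $G$ is not a potential lc place.

Indeed, $G(\Delta)=A_X(G)$ would imply $G'(\Delta)>A_X(G')$.

*Proof of Theorem B(1).* Put $f=x^2+y^3$, and let $t_1,\dots,t_{n-3}$ be the remaining coordinates. We first treat the ideal $\mathfrak a=(f^2,z^7)^b$. For $G$ centred at $0$, put
$$k=G(f),\qquad j=G(z),\qquad N=\min\{k,7j/2\},\qquad A'=A(G)-(n-3).$$
Then $a(G;\mathbb A^n,\mathfrak a)=n-3+A'-2bN$.

The cusp has lc threshold $\frac56$, so $A'\ge j+\lceil5k/6\rceil$. Equality requires $G(t_i)=1$ for all $i$. This gives $A'\ge47N/42$. For the possible values $N<9$ it gives the following bounds.

| $N$ | 2 | 3 | 7/2 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $A'\ge$ | 3 | 4 | 5 | 6 | 7 | 7 | 8 | 10 |

So $A'\ge N+1$ for $N\le7$, and $A'\ge8+\frac{29}{28}(N-7)$ for $N\ge7$. Since $1<2b<\frac{29}{28}$, we get
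$$A'-2bN\ge8-14b,$$
with equality exactly when $N=7$ and $A'=8$.

Equality forces $j=2$, $k=7$ and $G(t_i)=1$. Since $7$ is divisible by neither $2$ nor $3$, it also forces $G(x)=3$ and $G(y)=2$. Use the birational coordinates $\sigma=x/y$ and $\eta=\sigma^2+y$. Then
$$f=y^2\eta,\qquad dx\wedge dy=y\,d\sigma\wedge d\eta .$$
By (F1), $G$ must be the monomial valuation with weights $(1,3,2,1,\dots,1)$ in $(\sigma,\eta,z,t)$. This valuation does attain equality, so it is the unique divisor computing the mld.

The pair is lc on an open interval of values of $b$, so it is klt. Up to rescaling $z$, the polynomial $f^2+z^7$ is a general member of the pencil spanned by $f^2$ and $z^7$. Since $b<1$, (F2) gives the same mld and the same unique divisor for $B$.

The products $x^iy^jz^kf^lt^I$ with $i\le1$ form a basis of the polynomial ring. Their $G$-initial forms are the distinct monomials $\pm\sigma^{3i+2j+4l}\eta^lz^kt^I$. So an inequality $G'\ge6G$ can be checked on $x$, $y$, $z$, $f$ and the $t_i$.

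It holds for the monomial divisor $G'$ with weights $(21,14,12,6,\dots,6)$ in $(x,y,z,t)$, because $G'(f)=42$. But
$$A(G')=47+6(n-3)<48+6(n-3)=6A(G).$$
Now apply $(*)$. ∎

For $b=\frac12$, the same divisor $G$ computes the mld, which equals $n-2$. So Theorem A cannot be strengthened to a statement about every divisor computing the mld, even for smooth $X$.

*Proof of Theorem B(2).* The equation is Newton nondegenerate and defines an isolated $cE_8$ point. Take a toric log resolution dominating the blow-up of the origin. Its divisors over the origin come from primitive vectors $w\in\mathbb Z_{>0}^4$ for which
$$N=\min\{2w_1,3w_2,5w_3,7w_4\}$$
is attained at least twice. Their log discrepancies are $\sum w_i-N\ge37N/210$.

So log discrepancy at most $2$ forces $N\in\{6,10\}$. For $N=10$ the log discrepancy is at least $3$. For $N=6$ it is at least $2$, with equality only for $w=(3,2,2,1)$. The graded ring for this weight is the domain $\mathbb C[x,y,z,t]/(x^2+y^3)$. So this weight gives a single divisor $G$, whose valuation is given by the weight filtration. By (F2), $G$ is the only divisor computing the mld.

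The weight $(105,70,42,30)$ gives a divisor $G'\ge21G$ with $A_X(G')=37<42$. Now apply $(*)$. ∎
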